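# Some planar graphs need five slopes even when parallel segments may overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. West conjectured that every planar graph is the intersection graph of segments with four slopes, parallel segments being disjoint. D. Gonçalves refuted this, and left open what happens with more slopes, or when parallel segments may overlap. We show that overlaps never help: a number of slopes suffices for all planar graphs with overlaps if and only if it suffices without them. In particular, some planar graph has no representation of any kind with four slopes. We then show that a coloring of a triangulation by five slopes is realized by segments as soon as its induced 4-cycles and 5-cycles satisfy a sign condition. This extends Gonçalves's theorem on 3-colorable planar graphs. We do not prove that such a coloring always exists.

## 1 Introduction

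A *segment representation* of a graph assigns a closed segment $\mathbf v$ of the plane to each vertex $v$, so that two segments meet exactly when their vertices are adjacent. The graphs having a representation with at most $k$ slopes form the class $k$-DIR. A representation is *pure* if parallel segments are disjoint, and the corresponding class is PURE-$k$-DIR.

Scheinerman [12] conjectured that all planar graphs have a segment representation. De Fraysseix and Ossona de Mendez [4] proved it for those having a 4-coloring in which no induced 4-cycle gets four colors. Chalopin and Gonçalves [2] proved it in general, and a shorter proof appears in [8].

Much less is known about the number of slopes. Bipartite planar graphs are in PURE-2-DIR [5, 9], and triangle-free planar graphs are in 3-DIR [1]. Gonçalves [6] proved that all 3-colorable planar graphs are in PURE-3-DIR. West [14] conjectured that all planar graphs are in PURE-4-DIR. Building on Kardoš and Narboni [10], Gonçalves [7] found a planar graph that is not.

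Two questions conclude [6]. Are all planar graphs in PURE-$k$-DIR for some $k>4$? Are they all in $k$-DIR for some $k>2$? We show that these are the same question.

Given a graph $G$, define $G^+$ as follows. For each edge $uv$ and each $i\in\{1,2,3\}$, add a path $ux_iy_iv$ and a vertex $z_i$ adjacent to $u,x_i,y_i,v$. This glues three wheels on each edge, so $G^+$ is planar whenever $G$ is.

**Theorem 1.** *For every $k\ge3$, a graph $G$ is in PURE-$k$-DIR if and only if $G^+$ is in $k$-DIR.*

**Corollary 2.** *For every $k\ge 3$, all planar graphs are in $k$-DIR if and only if they are all in PURE-$k$-DIR. In particular, some planar graph is not in 4-DIR.*

The last assertion uses the counterexample of [7]. By Theorem 1 and [6], a planar graph $G$ is 3-colorable exactly when $G^+$ is in 3-DIR. Hence, by [13], it is NP-hard to decide whether a planar graph is in 3-DIR.

Five is thus the first number of slopes that may suffice, in either model. Consider a plane graph properly colored by slopes. A cycle is *monotone* if its slopes are pairwise distinct and occur along it in their circular order. A monotone cycle is *negative* if its slopes turn counterclockwise when the cycle is run counterclockwise, and *positive* otherwise. Every triangle is monotone.

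A coloring of a triangulation is *coherent* if every monotone induced cycle of length at least four has the same sign as the innermost triangle enclosing it.

**Theorem 3.** *Every triangulation with a coherent coloring by at most five slopes has a segment representation in which each vertex has its prescribed slope.*

With three slopes the condition is void, and we recover the theorem of [6]. Our results fall short of determining the number of slopes that planar graphs need, and they give no upper bound valid for all planar graphs. They show that five slopes are necessary, and that five would suffice if every triangulation had a coherent 5-coloring.

The plan of the proof of Theorem 3 comes from [6], which follows Felsner [3]: solve a linear system, obtain a tiling by triangles, and resolve its degenerate points. Tilings of this kind were studied by Kenyon and Sheffield [11]. The sweep of [6] is tailored to three slopes, and we replace it by a linear independence argument at an extreme point.

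Section 2 fixes the terminology, and Section 3 proves Theorem 1. Section 4 studies the linear system, and Section 5 proves Theorem 3.

## 2 Terminology

A *triangulation* is a plane graph whose faces are all triangles. Graphs are simple, except in Lemma 5, and *face* means inner face. The triangles of a triangulation do not cross, so each cycle has an innermost enclosing triangle, with which it may share vertices.

Slopes are elements of $\mathbb R/\pi\mathbb Z$. For an edge $uv$, let $\sigma(u,v)\in(0,\pi)$ be the counterclockwise angle from the slope of $u$ to that of $v$. Then $\sigma(u,v)+\sigma(v,u)=\pi$.

The *total* of a closed walk is the sum of $\sigma$ along it, which is a multiple of $\pi$. A closed walk of total $\pi$ is a monotone cycle, or an edge run back and forth. A cycle is negative when its counterclockwise total is $\pi$. A positive triangle has counterclockwise total $2\pi$.

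The exterior angles of a geometric triangle sum to $2\pi$. So three non-concurrent lines with the slopes of a positive triangle bound a triangle whose sides come in the same counterclockwise order as the vertices. For a negative triangle, the order is reversed.

We will use the following count.

> (∗) A cycle of counterclockwise total $2\pi$, with triangulated inside and with $q$ vertices on or inside it, encloses exactly $q-3$ negative faces.

Indeed, if the cycle has length $\ell$, it encloses $2q-\ell-2$ faces and $3q-2\ell-3$ edges. Summing the totals of the faces gives $f_-+2f_+=3q-2\ell-1$, where $f_\pm$ count the faces of each sign. Hence $f_-=q-3$.

## 3 Overlapping segments

**Proof of Theorem 1.** Consider a representation of $G^+$. We show that its restriction to $G$ is pure. Otherwise, for some edge $uv$ of $G$, the segments $\mathbf u$ and $\mathbf v$ lie on a common line $\ell$, say horizontal. Let $I=\mathbf u\cap\mathbf v$.

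Because of $x_1$ and $y_1$, neither segment contains the other. We may assume that $\mathbf u\setminus\mathbf v$ is to the left of $I$, and $\mathbf v\setminus \mathbf u$ is to its right. Then $\mathbf x_i\cap\ell$ is to the left of $I$, and $\mathbf y_i\cap\ell$ is to its right. So $\mathbf x_i$ and $\mathbf y_i$ meet outside $\ell$. Together with $\ell$ they bound a triangle $D_i$ whose base contains $I$ in its interior. Call the other two sides of $D_i$ its *roof*.

Two of these triangles lie on the same side of $\ell$. Their roofs are disjoint and their bases overlap, so they are nested, say $D_1\subset D_2$.

If $\mathbf z_2\subset\ell$, then $\mathbf z_2$ contains both ends of the base of $D_2$, and so it meets the roof of $D_1$. Otherwise $\mathbf z_2$ meets $\ell$ in a single point, which is in $I$. Its supporting line leaves $D_2$ at a point $q$ of the roof, say on $\mathbf x_2$. This line meets $\mathbf x_2$ nowhere else, so $q\in\mathbf z_2$. Thus $\mathbf z_2$ joins $I$ to the roof of $D_2$, and again it meets the roof of $D_1$. This is impossible, since $z_2$ is adjacent to neither $x_1$ nor $y_1$.

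Conversely, take a pure representation of $G$ with $k\ge3$ available slopes. Lengthen the segments slightly and translate them generically, so that every intersection is a proper crossing of exactly two segments. At the crossing of $\mathbf u$ and $\mathbf v$, choose affine coordinates in which $\mathbf u$ and $\mathbf v$ lie on the first and second axis, and a third slope has direction $(1,-1)$. With $t=3^i\epsilon$, put
$$\mathbf x_i=\{t\}\times[0,t],\qquad \mathbf y_i=[0,t]\times\{t\},\qquad \mathbf z_i=[(t,0),(0,t)].$$
On these three segments the sum of the coordinates lies in $[t,2t]$. So the three copies are disjoint, and for small $\epsilon$ we obtain a representation of $G^+$. $\square$

## 4 The linear system

### 4.1 The model

Let $T$ be a triangulation properly colored by slopes, and let $n_v$ be a unit normal to the slope of $v$. A vector $h\in\mathbb R^{V(T)}$ defines the lines
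$$L_v=\{p:\langle n_v,p\rangle=h_v\}.$$
The vectors $(\langle n_v,t\rangle)_v$ with $t\in\mathbb R^2$ are called *translations*. They are the vectors for which all the lines are concurrent.

For an edge $e=uv$, let $p_e=L_u\cap L_v$. Let $S_v$ be the convex hull of the points $p_e$ with $e$ incident to $v$. Adjacent vertices thus have intersecting segments $S_v$. Our task is to choose $h$ so that the other pairs are disjoint.

The three lines of a face $f$ bound a triangle $\Delta_f$. Its *size* $s_f(h)$ is its signed homothety ratio to a fixed triangle with the same slopes. This is a linear form in $h$. We call $f$ *degenerate* if $s_f(h)=0$, that is, if $\Delta_f$ is a point. In a triangulated polygon without inner vertices, the sizes of the faces determine $h$ up to a translation.

The *polygon* of a cycle is the closed polygonal line through the points $p_e$ of its edges, taken counterclockwise.

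**Lemma 4.** *Let $C$ be a cycle, and let $z$ be a point on no line $L_v$. Among the faces $f$ inside $C$ with $z\in\Delta_f$, the number of positive ones minus the number of negative ones is the winding number of the polygon of $C$ around $z$.*

**Proof.** The polygon of a face winds $+1$ or $-1$ times around its interior, according to the sign of the face. Add the polygons of the faces inside $C$ and subtract that of $C$. Grouping the sides by vertices, the result is a sum of closed walks, each contained in one line $L_v$. These do not wind around $z$. $\square$

### 4.2 The sizes of the negative faces can be prescribed

**Lemma 5.** *In a plane graph properly colored by slopes, possibly with parallel edges, the forms $s_f$ of the negative triangular faces are linearly independent. In a triangulation with a positive outer triangle, any values of these forms and any three outer lines of the prescribed slopes determine a unique $h$.*

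**Proof.** Consider first a triangulation on $n$ vertices with a positive outer triangle. By (∗), we have $n-3$ equations in $n-3$ unknowns, so it suffices to solve the homogeneous system. There, the polygon of the outer triangle is the origin and all negative faces are degenerate. By Lemma 4 the positive faces are degenerate too. Adjacent faces share a point $p_e$, so all these points are at the origin, and $h=0$.

Now consider a general plane graph. Enclose it in a positive triangle and complete it to a triangulation, giving new slopes to the new vertices and keeping the given triangular faces. $\square$

### 4.3 Multiple points

In this subsection, *the outer triangle of $T$ is positive and no negative cycle encloses a vertex*. We also assume that the three outer lines bound a non-degenerate triangle $\Delta$.

A point is *multiple* if it lies on two of the segments $S_v$. It is *tame* if it lies in no triangle $\Delta_f$ with $f$ negative and non-degenerate.

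**Lemma 6.** *Near a tame multiple point $p$, the non-degenerate segments form rays issuing from $p$, and each ray belongs to a single segment. Read counterclockwise, the rays give a closed walk $W_p$ of one of three types.*

- ***Simple:*** *$W_p$ has total $\pi$. Either $p$ is a corner of $\Delta$, or one segment passes through $p$ and the others end on it from the same side.*
- ***Double:*** *one segment $S_a$ passes through $p$, and the others end on it from both sides. The walk consists of two closed walks $W_1,W_2$ of total $\pi$, which share only $a$.*
- ***Star:*** *all the segments end at $p$, and $W_p$ is a cycle of total $2\pi$.*

*The cycles in $W_p$ are run counterclockwise. Every edge $e$ with $p_e=p$, and every vertex $v$ with $p\in S_v$, lies on or inside $W_p$.*

**Proof.** Call *tiles* the non-degenerate triangles of positive faces, together with the exterior of $\Delta$, which we attach to the outer face. By Lemma 4, the tiles cover a neighborhood of $p$ exactly once.

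Turning around a vertex $v$, the points $p_e$ trace a closed walk on $L_v$ whose image is $S_v$. Each step passing near $p$ is a side of a tile incident to $v$, and this tile is on its left. Hence each ray of $S_v$ is run exactly once in each direction, and is bordered on both sides by tiles incident to $v$. A tile has only one side of a given slope, so a ray belongs to a single segment.

Each sector between consecutive rays lies in one tile. It is a half-plane, a corner of a triangle, or the exterior of $\Delta$ at a corner. In the last two cases, if the sector goes counterclockwise from a ray of $u$ to a ray of $v$, then $uv$ is an edge and the face of the tile is on its right. The angle of the sector is $\sigma(u,v)$ for a triangle, and $\pi+\sigma(u,v)$ for the exterior. These oriented edges are distinct, and they form the walk $W_p$.

Let $e$ be an edge with $p_e=p$. Take $e$ together with all the degenerate faces that can be reached from it through degenerate faces, crossing edges. This region is surrounded by tiles having a corner at $p$, so its boundary edges belong to $W_p$. In particular, $W_p$ is nonempty if $p$ lies on a degenerate segment. It is also nonempty if $p$ lies on two non-degenerate ones.

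A cycle whose edges all have their point at $p$ has a trivial polygon. By Lemma 4, it encloses the face of no tile meeting a small neighborhood of $p$. So the cycles in $W_p$ are counterclockwise, and the region above lies on or inside $W_p$. This proves the last two assertions.

If there is a half-plane sector, or if $p$ is a corner of $\Delta$, then $W_p$ has total $\pi$ and $p$ is simple. Otherwise the total is $2\pi$. If no vertex is repeated, $p$ is a star. If $a$ is repeated, its two opposite rays cut $W_p$ into walks $W_1,W_2$ of total $\pi$.

Suppose that $W_1$ and $W_2$ share a second vertex. They are not the same single edge, since the oriented edges of $W_p$ are distinct. So their union is 2-connected, and its outer face is bounded by a cycle. But two distinct oriented edges leave $a$ with this outer face on their right, a contradiction. $\square$

The proof gives one more fact about a double point. The walk on $L_a$ enters each side of $p$ only once. So the edges at $a$ whose points lie on a given side of $p$ are consecutive around $a$, between an edge of $W_1$ and an edge of $W_2$.

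We call a tame multiple point $p$ *collapsed* if all the faces inside $W_p$ are degenerate. Simple and double points are collapsed, since their cycles are negative and enclose no vertex. By Lemma 4, a star is collapsed as soon as the negative faces inside it are degenerate.

The next lemma allows us to get rid of double points and stars.

**Lemma 7.** *Let $P$ be a nonempty finite set of collapsed double points and stars, and let $N$ be the set of negative faces inside their walks. There are $p\in P$ and $g\in\mathbb R^{V(T)}$ such that $s_f(g)=0$ for all $f\in N$, and the lines that $g$ assigns to the vertices on or inside $W_p$ are not concurrent.*

**Proof.** Let $p\in P$ maximize a generic linear function $\lambda$. Let $U$ be the set of vertices on or inside $W_p$, and let $N'$ consist of the faces of $N$ outside $W_p$.

We first find $g^*\in\mathbb R^U$ that is not a translation and that keeps the negative faces inside $W_p$ degenerate. For a star, (∗) gives $|U|-3$ equations. So the solutions have dimension at least 3, while the translations have dimension 2. For a double point, translate the lines of $W_1$ along $L_a$ and keep those of $W_2$.

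Let $u_1,\dots,u_m$ be, in counterclockwise order, the vertices whose rays at $p$ go in a direction where $\lambda$ decreases. These rays lie in an open half-plane, so their slopes are distinct and in circular order. A vertex of $U$ that belongs to a face of $N'$ has another point of $P$ on its segment, so it is one of the $u_i$.

It therefore suffices to find $g$ that keeps the faces of $N'$ degenerate and agrees with $g^*$ on the $u_i$. We can then set $g=g^*$ on the rest of $U$. If $m\le2$, a translation will do.

Let $m\ge3$, and let $H$ be the plane graph formed by the $u_i$ and the faces of $N'$. If $p$ is a star, draw a triangulated polygon $u_1\dots u_m$ in the space formerly inside $W_p$.

If $p$ is double, consider the edges at $a$ whose points lie on the side of $p$ where $\lambda$ increases. They are absent from $H$, and they are consecutive between $W_1$ and $W_2$. We join the insides of $W_1$ and $W_2$ across these edges, thickening $W_i$ if it is a single edge, and draw the polygon there.

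In both cases the new faces are negative. By Lemma 5, some $g$ has $s_f(g)=0$ on $N'$ and $s_f(g)=s_f(g^*)$ on the new faces. After adding a translation, $g$ agrees with $g^*$ on the $u_i$. $\square$

## 5 5-slopes segment representations

From now on, all slopes belong to a fixed set of five. We first describe the local pictures that will replace the simple points.

A *pattern* for a triangulated polygon, or for a single edge, is a representation of it by lines and half-lines with prescribed directions. Each half-line starts at its extreme intersection with a neighbor. We require that every face has a non-degenerate triangle whose interior meets none of the lines and half-lines.

**Lemma 8.** *Let $R$ be a triangulated polygon without inner vertices, or an edge. In both of the following situations, $R$ has a pattern that remains a pattern under small translations of its individual lines.*

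1. *The vertices are $a,r_1,\dots,r_k$ in this order, with $k\le4$. The vertex $a$ is a horizontal line, and the $r_i$ are upward half-lines whose directions come in this order.*
2. *The vertices are $a,r_1,\dots,r_k,b$ in this order, with $k\le2$. The vertices $a$ and $b$ are crossing lines, and the directions of the $r_i$ point, in this order, into one of their quadrants.*

*In case 2, the pattern does not enter the opposite open quadrant. If $k=1$, it also avoids a prescribed one of the two adjacent open quadrants.*

**Proof.** Suppose that two curves cross at a point $X$ and both continue beyond it. Suppose that one of their quadrants, the *wedge*, meets no other curve. Suppose also that the only triangle containing $X$, if any, lies in the opposite quadrant.

Given a direction pointing into the wedge, add a half-line that comes from the wedge, passes very close to $X$, and stops at its second crossing. It meets only the two given curves, and it creates an empty triangle in an adjacent quadrant. We may choose which of the two curves it crosses first. At this first crossing, it forms a new wedge with the same properties.

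A polygon with at most two vertices besides the ends of its base can be added by at most two such steps. This proves case 2.

In case 1, let $u_1,\dots,u_m$ be the neighbors of $a$, in order. The case $m=1$ is trivial. If $m=2$, let $u_1$ and $u_2$ cross above $a$, and add the other vertices in their wedge.

Let $m\ge3$, and let $d_i$ be the depth below $a$ at which the lines of $u_i$ and $u_{i+1}$ cross. These depths can be chosen freely. For $j>i+1$, the lines of $u_i$ and $u_j$ cross at a depth that is a strict convex combination of $d_i,\dots,d_{j-1}$.

If $m=k$, take $0<d_1<\dots<d_{m-1}$. For $i<m$, the half-line $u_i$ stops at depth $d_i$, before reaching any $u_j$ with $j>i+1$. The triangles lie side by side below $a$, and they are empty.

Otherwise $m=3$ and $k=4$. By symmetry, the last vertex lies between $u_2$ and $u_3$. Take $d_2<0<d_1$, with $|d_2|$ so small that the lines of $u_1$ and $u_3$ cross below $a$. Then $u_3$ stops on $a$ and misses $u_1$, and both triangles are empty. Add the last vertex in the wedge of $u_2$ and $u_3$.

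All these constructions are defined by strict inequalities, so they are stable. $\square$

Separating triangles require some care at their corners. Consider two crossing lines with slopes among the five. Call one of their quadrants *narrow* if at most one of the three other slopes points into it. Of two adjacent quadrants, at least one is narrow. Opposite quadrants are either both narrow or both not.

An *obstacle* at a corner of a triangle $\Delta$ is a closed convex cone with its apex at that corner. Apart from the apex, it must lie in an open quadrant $Z$ other than that of $\Delta$, and the two quadrants adjacent to $Z$ must be narrow.

Theorem 3 follows from the next proposition by truncating the three outer lines.

**Proposition 9.** *Let $T$ be a coherently colored triangulation, and let $\Delta$ be a triangle with the slopes of its outer vertices. There is a finite union $K\subset\Delta$ of segments and points, which meets the boundary of $\Delta$ in finitely many points and follows $\Delta$ under homotheties and translations, with the following property.*

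*For every $\epsilon>0$ and every choice of at most one obstacle at each corner, $T$ has a representation with the prescribed slopes such that:*

- *the outer vertices are the three lines supporting the sides of $\Delta$;*
- *the other vertices are segments that lie within distance $\epsilon$ of $K$ and avoid the corners and the obstacles.*

**Proof.** We use induction on $|V(T)|$, the case of three vertices being trivial. Reflecting the embedding of $T$ reverses all signs and preserves coherence. So we may assume that the outer triangle is positive. Let $T_0$ be obtained by deleting everything inside the negative triangles.

*No negative cycle of $T_0$ encloses a vertex.* Otherwise, take a shortest such cycle $C$. It is not a triangle. A chord, inside or outside $C$, would give a shorter negative cycle enclosing a vertex, so $C$ is induced. The innermost triangle around $C$ encloses a vertex of $T_0$, so it is positive. This contradicts coherence.

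Section 4.3 therefore applies to $T_0$. By Lemma 5, there is a unique $h$ whose outer lines are those of $\Delta$ and whose negative faces are all degenerate. For this $h$, all points are tame and all multiple points are collapsed. Let $K$ be the union of the segments $S_v$ of the inner vertices of $T_0$. It lies in $\Delta$ by the proof of Lemma 6, and it overlaps no side of $\Delta$. It follows $\Delta$ by linearity.

**Representing $T_0$.** We change $h$ finitely many times, each time by an arbitrarily small amount. We maintain a family of disjoint closed discs, initially empty, with two properties.

1. In each disc the segments form a pattern of Lemma 8, in which the outer vertices may be taken to be full lines. Every non-degenerate negative triangle lies in the interior of a disc.
2. Every multiple point outside the discs is collapsed.

Each change is small enough to preserve the existing patterns, to keep disjoint segments disjoint, and to keep distinct points $p_e$ distinct.

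*Suppose there is a simple point $p$ outside the discs.* We treat the corners of $\Delta$ first. The walk $W_p$ has distinct slopes, so it has at most five vertices. It bounds a triangulated polygon with negative faces, or it is a single edge. Take a small disc around $p$ that meets only the segments and outer lines through $p$.

If $p$ is not a corner, choose a pattern by Lemma 8(1). If $p$ is a corner, the slope of the third side of $\Delta$ does not point into $\Delta$ from $p$. So at most two inner vertices end at $p$, and Lemma 8(2) applies.

This corner pattern can be chosen outside the quadrant $Z$ of the obstacle. This is automatic if $Z$ is opposite to the quadrant of $\Delta$. If $Z$ is adjacent to it, then the quadrant of $\Delta$ is narrow, so at most one inner vertex ends at $p$, and we choose the side on which it passes.

By Lemma 5, we can give the faces inside $W_p$ a small positive multiple of their sizes in the pattern, leaving the sizes of the other negative faces unchanged. The segments then form a small copy of the pattern near $p$. We add the disc to the family.

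*Suppose there are multiple points outside the discs, none of them simple.* Apply Lemma 7 to the set of all of them, and add a small multiple of $g$ to $h$. All degenerate negative faces remain degenerate. Two points $p_e$ that coincided become distinct.

Both operations preserve property 2. Indeed, the edges of a new star outside the discs had a common point $p'$ before the change. So this star lies on or inside $W_{p'}$, whose negative faces are still degenerate.

Each operation puts a new point $p_e$ into a disc, or separates two such points, and neither is ever undone. So the process stops, with all multiple points in the discs. The segments $S_v$ now represent $T_0$, even with the outer vertices drawn as full lines. Each negative face has a non-degenerate triangle whose interior meets no segment. These properties are stable under small changes of $h$.

**Filling the negative faces.** For each negative face $f$ of $T_0$, let $T_f$ be the part of $T$ on or inside $f$. By induction, $T_f$ and $\Delta_f$ define a set $K_f$. Each of its finitely many points on the boundary of $\Delta_f$ is a linear function of the three coordinates of $h$ on $f$. This function depends on all three coordinates, unless the point is a corner.

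After a last generic change of $h$, we may therefore assume the following.

- The set $K_f$ meets no segment other than the three of $f$.
- Two sets $K_f$ and $K_{f'}$ meet at most in the point $p_e$ of an edge $e$ common to $f$ and $f'$.

A homothety or translation close to the identity brings the outer lines back to those of $\Delta$. All changes being small, the inner segments and the negative triangles lie within $\epsilon/2$ of $K$. The inner segments avoid the corners and the obstacles. Near the corners this follows from the choice of the patterns, and elsewhere it holds because they stay close to $\Delta$.

The same is true of the negative triangles, with one exception. A negative face on an outer edge shares a corner with $\Delta$, and it meets the obstacle there only at the apex. Such a face inherits this obstacle.

Lengthen the inner segments of $T_0$ slightly, so that all of the above remains true, except that their tips may now enter the triangles.

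Suppose that two negative faces $f$ and $f'$ share an edge $e$. Their third slopes lie in the two different arcs cut out by the slopes of $e$. So $\Delta_f$ and $\Delta_{f'}$ occupy adjacent quadrants at $p_e$. One of these is narrow, say that of $f$. We decide to fill $f$ before $f'$. We also give $f$ an obstacle at $p_e$, namely a cone in the quadrant of $f'$ that contains $K_{f'}$ near $p_e$.

Each corner of each face receives at most one obstacle. Moreover, the adjacencies between negative faces form a forest. Indeed, gluing negative faces along edges keeps the total of the boundary equal to $\pi$, and a negative cycle encloses no vertex. So some order of the negative faces respects all our decisions.

Fill the faces in this order, applying the induction hypothesis to $T_f$ with a sufficiently small parameter. The new segments then meet the three lines of $f$ only within the lengthened segments. They avoid all the other segments already drawn, since $K_f$ does.

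They also avoid $K_{f'}$ for every later face $f'$. At a common corner this is ensured by the obstacle, and elsewhere by the distance between $K_f$ and $K_{f'}$. Finally, they stay within $\epsilon$ of $K$ and avoid the corners and obstacles of $\Delta$. Once all the faces are filled, we have the required representation of $T$. $\square$

## 6 Conclusion

Let $k^*$ be the least number of slopes sufficient for all planar graphs, possibly infinite. By Corollary 2, it does not depend on whether overlaps are allowed, and $k^*\ge5$.

Every planar graph is an induced subgraph of a triangulation. So by Theorem 3, a positive answer to the following question would give $k^*=5$, for any five prescribed slopes.

**Question 10.** *Does every triangulation have a coherent coloring with five colors?*

Four colors are not enough, by Theorem 3 and [7]. We do not claim that coherence is necessary for a coloring to be realized.

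Our method does not extend as it stands to six slopes, because Lemma 8(1) fails for $k=5$. Let $a$ be adjacent to $r_1,r_3,r_5$, and let $r_3$ be adjacent to all the other vertices. Since $r_2$ misses $a$, it meets $r_1$ and $r_3$ above $a$, so these two cross above $a$. Likewise $r_3$ and $r_5$ cross above $a$. But then $r_1$ and $r_5$ cross as well, although they are not adjacent.
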